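\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\bias}{bias}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\title{Limit Points of Biases of Multilinear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The bias of a multilinear map $\varphi\colon A_1\times\cdots\times A_k\to\R/\Z$ of finite abelian groups is the average of $\exp(2\pi i\varphi)$.
Let $B_k$ be the set of all such biases.
We prove that $B_k$ has only rational limit points and is well-ordered by $>$, with order type $\omega^{\omega^{k-2}}$.
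This settles all three parts of a problem posed by Eberhard in 2021.
We also prove that each bias belongs to only finitely many nondegenerate maps, and that tensors over any finite commutative ring are well-quasi-ordered by restriction.
\end{abstract}

\section{Introduction}
Fix an integer $k\geq2$, and write $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$.
If $A_1,\ldots,A_k$ are finite abelian groups, then the bias of a multilinear map $\varphi\colon A_1\times\cdots\times A_k\to\T$ is
\[\bias(\varphi)=\E_{x_1,\ldots,x_k}\,e(\varphi(x_1,\ldots,x_k)).\]
For tensors over $\F_q$, the number $-\log_q\bias(\varphi)$ is the analytic rank of Gowers and Wolf \cite{GW}.
The probability that a multilinear polynomial vanishes on a finite ring is a bias, and so is the $2^k$th power of the Gowers $U^k$ norm of a polynomial phase of degree $k$.
Eberhard \cite{E2} studied the set
\[B_k=\{\bias(\varphi):\varphi\text{ a $k$-linear map of finite abelian groups}\}\subseteq(0,1].\]
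For example, $B_2=\{1,\frac12,\frac13,\ldots\}$.
The trilinear map $\frac12(x_1y_1+\cdots+x_ny_n)z$ on $\F_2^n\times\F_2^n\times\F_2$ has bias $\frac12+2^{-n-1}$, so $\frac12$ is a limit point of $B_3$, and this sequence reaches it from above.
Eberhard asked how typical this is.

\begin{problem}[Problem 4.3 in \cite{E2}]\label{prob}
\emph{(1)} Show that every limit point of $B_k$ is rational.
\emph{(2)} Find the Cantor--Bendixson rank of $B_k$; in particular, decide whether it is $\omega$ or $\omega^2$ when $k=4$.
\emph{(3)} Decide whether $B_k$ is well-ordered by $>$.
\end{problem}

The problem is modelled on Joseph's conjectures about commuting probabilities of finite groups \cite{J}.
Eberhard \cite{E1} proved that those probabilities are well-ordered by $>$ and have rational limit points.
Browning \cite{B} proved that they form a closed subset of $(0,1]$ of order type $\omega^\omega$.
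For $B_k$, Eberhard \cite{E2} showed that the limit points are algebraic and that the rank is one of $1,\omega,\ldots,\omega^{k-2}$, and he determined the rank for $k\leq3$.
More is known over a single finite field.
Blatter, Draisma and Rupniewski \cite{BDR} proved that tensors over such a field are well-quasi-ordered by restriction, which implies that their analytic ranks are well-ordered.
Lovett \cite{L1} proved that the relative weights of polynomials of bounded degree over such a field have only rational limit points.
Neither result covers groups such as $(\Z/4\Z)^n$.

The $i$th radical of $\varphi$ is the subgroup of those $a\in A_i$ for which $\varphi$ vanishes whenever $x_i=a$.
Dividing each $A_i$ by the $i$th radical gives the \emph{reduction} of $\varphi$, which has the same bias.
We call $\varphi$ \emph{nondegenerate} if its radicals are trivial.
Two maps are \emph{isomorphic} if they differ by a group isomorphism in each variable.
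Our main theorem is the following dichotomy.

\begin{theorem}\label{thm:main}
Every sequence $(\varphi_n)_{n=1}^\infty$ of $k$-linear maps of finite abelian groups with $\inf_n\bias(\varphi_n)>0$ has a subsequence of one of the following kinds\emph{:}
\begin{enumerate}
\item All of its terms have isomorphic reductions.
\item Its biases converge to a rational number $\beta$, and all of them are strictly larger than $\beta$.
\end{enumerate}
\end{theorem}

A strictly increasing sequence of biases allows neither alternative.
A convergent sequence of distinct biases allows only the second.
A sequence of pairwise non-isomorphic nondegenerate maps with a common bias allows neither.
This answers parts (1) and (3) of Problem \ref{prob}, and gives a finiteness statement that goes beyond them.

\begin{corollary}\label{cor:main}
The set $B_k$ is well-ordered by $>$, and its limit points are rational.
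Each element of $B_k$ is the bias of only finitely many nondegenerate $k$-linear maps, up to isomorphism.
\end{corollary}

The answer to part (2) is the largest of the candidates left by Eberhard.

\begin{theorem}\label{thm:order}
The set $B_k$ has Cantor--Bendixson rank $\omega^{k-2}$ and order type $\omega^{\omega^{k-2}}$ under $>$.
For each prime power $q$, the analytic ranks of $k$-linear forms over $\F_q$ have order type $\omega^{\omega^{k-2}}$ under $<$.
\end{theorem}

The proof of Theorem \ref{thm:main} also gives a restriction theorem, with no hypothesis on the bias.
By a \emph{lattice} we mean a group $\Z^d$.
If $T$ is a $k$-linear map on a product of lattices, then a \emph{restriction} of $T$ is a map $T\circ(L_1\times\cdots\times L_k)$, where the $L_i$ are homomorphisms of lattices.

\begin{theorem}\label{thm:wqo}
Let $U$ be a finite abelian group, and let $(T_n)_{n=1}^\infty$ be a sequence of $k$-linear maps from products of lattices to $U$.
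Then $T_m$ is a restriction of $T_n$ for some $m<n$.
\end{theorem}

A tensor over a finite commutative ring $R$ is an array with entries in the additive group of $R$, and an integer substitution is $R$-linear.
Hence $k$-tensors over $R$ are well-quasi-ordered by restriction.
For fields this follows from \cite{BDR}.
That paper also treats a single substitution applied in all $k$ variables, which we do not.

We follow the strategy of Browning \cite{B}.
He passes to a subsequence along which finitely many indices are either bounded or divergent.
The bounded ones single out a subgroup $H_0$ and are removed by induction.
The commutator then equidistributes on $H_0$, which identifies the limit.
Here we need one such subgroup for every nonempty set of variables.
We construct them and prove equidistribution in Section 3, and we carry out the induction in Section 4.
The induction is a version of the regularization of polynomials used in \cite{GT,KL,L1}.
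The idea that equidistribution produces arbitrary restrictions is due to Kazhdan and Ziegler \cite{KZ}.
Section 5 proves Theorem \ref{thm:order}.
Section 6 describes the closure of $B_k$, shows that the analogue of Browning's closedness theorem fails for $k\geq3$, and disproves a conjecture of Buckley and MacHale on finite rings.

\section{Properties of the Bias}
Write $[k]=\{1,\ldots,k\}$, $V_I=\prod_{i\in I}V_i$ and $x_I=(x_i)_{i\in I}$.
For a finite abelian group $U$, let $\widehat U$ be the group of homomorphisms $U\to\T$.

It will be convenient to work on lattices.
A multilinear map from a product of lattices to a group of exponent $N$ depends only on its arguments modulo $N$.
Averages and probabilities over lattices always refer to uniformly random residues modulo a sufficiently divisible $N$.
Every finite abelian group is a quotient of a lattice, and pulling back to lattices changes neither the bias nor the reduction.

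We define $\bias(\varphi)=\E\,e(\varphi)$ also for sums of multilinear maps in different sets of variables.
The next proposition holds for any finite nonempty set of variables.

\begin{proposition}\label{prop:props}
\leavevmode
\begin{enumerate}
\item If $\varphi$ is multilinear and $x_i$ is one of its variables, then $\bias(\varphi)$ is the probability, over the other variables, that $x_i\mapsto\varphi(x)$ is the zero homomorphism.
\item If $\varphi\oplus\psi$ denotes the direct sum $(x,y)\mapsto\varphi(x)+\psi(y)$, then $\bias(\varphi\oplus\psi)=\bias(\varphi)\bias(\psi)$.
\item Let $\varphi(x)=\sum_I\varphi_I(x_I)$, where each $\varphi_I$ is multilinear and $\varphi_\emptyset$ is a constant.
If $J\neq\emptyset$ and $\varphi_I=0$ for all $I\supsetneq J$, then $\abs{\bias(\varphi)}\leq\bias(\varphi_J)$.
\item If $\varphi$ and $\psi$ are multilinear in the same variables, then $\bias(\varphi+\psi)\geq\bias(\varphi)\bias(\psi)$.
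\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 is orthogonality of characters, and part 2 is independence.
Parts 3 and 4 are Lemmas 2.2 and 2.3 of \cite{E2}, which adapt results of Lovett \cite{L2} for vector spaces.
\end{proof}

The role that Neumann's theorem plays in \cite{B} is played here by the following structure theorem.

\begin{theorem}[Theorem 1.2 in \cite{E2}]\label{thm:structure}
Let $I$ be a finite set with $\abs I\geq2$, and let $\varepsilon>0$.
There is a constant $C=C(\abs I,\varepsilon)$ such that every multilinear map $\varphi\colon A_I\to\T$ of finite abelian groups with $\bias(\varphi)\geq\varepsilon$ is a sum of at most $C$ maps of the form
\[x\mapsto a(x_J)\,a'(x_{I\setminus J})/q.\]
Here $\emptyset\neq J\subsetneq I$, the modulus $q\leq C$ is a prime power, and $a$ and $a'$ are multilinear with values in $\Z/q\Z$.
\end{theorem}

We need a version with values in a finite group $U$.
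It matters that the coefficients lie in $U$ itself and that the factors are integer-valued.
This is what will let us lift a decomposition from a quotient group.

\begin{lemma}\label{lem:lift}
Let $U$ be a finite abelian group, let $I$ be a finite nonempty set, and let $\varepsilon>0$.
Let $Q\colon V_I\to U$ be a multilinear map on lattices with $\bias(\chi\circ Q)\geq\varepsilon$ for all $\chi\in\widehat U$.
Then
\[Q(x)=\sum_{j=1}^r a_j(x_{J_j})\,a_j'(x_{I\setminus J_j})\,u_j,\]
where $r$ is bounded in terms of $U$, $\abs I$ and $\varepsilon$, where $\emptyset\neq J_j\subsetneq I$ and $u_j\in U$, and where $a_j$ and $a_j'$ are multilinear with values in $\Z$.
\end{lemma}
\begin{proof}
If $\abs I=1$, then each $\chi\circ Q$ is a homomorphism with nonzero bias, so $Q=0$ and we take $r=0$.
Let $\abs I\geq2$.
By treating the cyclic factors of $U$ separately, we may assume that $U=\frac1N\Z/\Z$.
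Apply Theorem \ref{thm:structure} to $Q$, viewed as a map on the groups $V_i/NV_i$, and consider one term $aa'/q$.

The values of $a$ and $a'$ are killed by $N$, so they are multiples of $q/g$, where $g=\gcd(q,N)$.
Lifting their values on tuples of basis vectors gives integer-valued multilinear maps $\tilde a$ and $\tilde a'$ with $a\equiv(q/g)\tilde a$ and $a'\equiv(q/g)\tilde a'$ modulo $q$.
Then $aa'/q=\tilde a\tilde a'u$, where $u=q/g^2\bmod1$.
Since $Nq/g^2=(N/g)(q/g)$ is an integer, $u$ lies in $U$.
\end{proof}

\section{An Equidistribution Result}
Throughout this section, fix a finite abelian group $W_I$ for each nonempty $I\subseteq[k]$, and put $W=\prod_IW_I$.
A \emph{system} on lattices $V_1,\ldots,V_k$ is a family $P=(P_I)$ of multilinear maps $P_I\colon V_I\to W_I$.
We view it as a function $P\colon V_{[k]}\to W$.

Let $(P_n)_{n=1}^\infty$ be a sequence of systems, where the lattices $V_{n,1},\ldots,V_{n,k}$ may depend on $n$.
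Assume that
\begin{equation}\label{eq:dichotomy}
\text{for all $I$ and all $\chi\in\widehat{W_I}$, either }\ \lim_n\bias(\chi\circ P_{n,I})=0\ \text{ or }\ \inf_n\bias(\chi\circ P_{n,I})>0.
\end{equation}
There are finitely many pairs $(I,\chi)$, so every sequence of systems has a subsequence satisfying (\ref{eq:dichotomy}).
The next lemma provides the counterparts of Browning's subgroup $H_0$.

\begin{lemma}\label{lem:H}
For each $I$ there is a subgroup $H_I\leq W_I$ such that, for $\chi\in\widehat{W_I}$,
\[\inf_n\bias(\chi\circ P_{n,I})>0\quad\iff\quad H_I\leq\ker\chi.\]
\end{lemma}
\begin{proof}
The characters satisfying the condition on the left include $0$, and they are closed under addition by Proposition \ref{prop:props}.4.
So they form a subgroup of the finite group $\widehat{W_I}$.
Let $H_I$ be its annihilator.
\end{proof}

Call $(P_n)$ \emph{regular} if $H_I=W_I$ for all $I$.
This means that $\bias(\chi\circ P_{n,I})\to0$ for all $I$ and all $\chi\neq0$.

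\begin{lemma}\label{lem:equi}
Let $(P_n)$ be regular, and fix $d\geq1$.
Choose independent random elements $x_{i,t}\in V_{n,i}$ for $i\in[k]$ and $t\in[d]$.
As $n\to\infty$, the distribution of the array
\[\Big(P_{n,I}\big((x_{i,\tau(i)})_{i\in I}\big)\Big)_{\emptyset\neq I\subseteq[k],\ \tau\colon I\to[d]}\]
converges to the uniform distribution on $\prod_{I,\tau}W_I$.
In particular, $P_n(x)$ is asymptotically uniform on $W$.
\end{lemma}
\begin{proof}
By Fourier inversion on the fixed finite group $\prod_{I,\tau}W_I$, it is enough to show that
\[\Phi_n=\sum_{I,\tau}\chi_{I,\tau}\Big(P_{n,I}\big((x_{i,\tau(i)})_{i\in I}\big)\Big)\]
has bias tending to zero whenever the characters $\chi_{I,\tau}\in\widehat{W_I}$ are not all zero.
Regard $\Phi_n$ as a function of the $kd$ variables $x_{i,t}$.
The summand indexed by $(I,\tau)$ is multilinear in the variables indexed by the graph of $\tau$, and different summands have different sets of variables.
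Choose $(I,\tau)$ with $\chi_{I,\tau}\neq0$ and with $\abs I$ as large as possible.
Proposition \ref{prop:props}.3 gives
\[\abs{\bias(\Phi_n)}\leq\bias(\chi_{I,\tau}\circ P_{n,I})\to0.\]
The last statement is the case $d=1$.
\end{proof}

\section{Proof of Main Theorem}
Let $U$ be a finite abelian group.
A \emph{template} with values in $U$ consists of finite abelian groups $W_I$, for nonempty $I\subseteq[k]$, and a function $F\colon W=\prod_IW_I\to U$ of the form
\[F(w)=\sum_\pi F_\pi\big((w_I)_{I\in\pi}\big).\]
Here $\pi$ runs over the partitions of $[k]$ into nonempty blocks, and each $F_\pi\colon\prod_{I\in\pi}W_I\to U$ is multilinear.
If $P$ is a system with values in $W$, then $F\circ P$ is $k$-linear, because each variable belongs to exactly one block of each $\pi$.

When $U\leq\T$, we define
\[\beta(F)=\E_{w\in W}\,e(F(w)).\]
If the coordinates $w_I$ with $k\notin I$ are fixed, then $F$ is a homomorphism in the tuple of remaining coordinates.
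So $\beta(F)$ is the probability that this homomorphism is zero, and in particular $\beta(F)$ is rational.
In the trilinear example from the introduction, the template is $\frac12w_{\{1,2\}}w_{\{3\}}$, and $\beta(F)=\frac12$.

Theorems \ref{thm:main} and \ref{thm:wqo} both follow from the next result.

\begin{theorem}\label{thm:key}
Let $(T_n)_{n=1}^\infty$ be a sequence of $k$-linear maps from products of lattices to a finite abelian group $U$.
After passing to a subsequence, the following statements hold\emph{:}
\begin{enumerate}
\item Each $T_m$ is a restriction of $T_n$ for all sufficiently large $n$.
\item If $U\leq\T$, then there is a template $F$ such that $\bias(T_n)\to\beta(F)$.
Moreover, either the $T_n$ have isomorphic reductions, or $\bias(T_n)>\beta(F)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:key} implies Theorems \ref{thm:main} and \ref{thm:wqo}]
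Theorem \ref{thm:wqo} is contained in the first statement.
In the setting of Theorem \ref{thm:main}, Theorem \ref{thm:structure} gives one integer $N$ such that every $\varphi_n$ takes values in $U=\frac1N\Z/\Z$.
Pull the $\varphi_n$ back to lattices and apply the second statement, with $\beta=\beta(F)$.
\end{proof}

We prove Theorem \ref{thm:key} in two steps.

\subsection{Reduction to Regular Systems}
\begin{lemma}\label{lem:regular}
After passing to a subsequence, there are a template $F$ and a regular sequence of systems $(P_n)$ such that $T_n=F\circ P_n$ for all $n$.
\end{lemma}
\begin{proof}
Call a template $F$ \emph{admissible} if infinitely many of the $T_n$ have the form $F\circ P_n$ for a system $P_n$.
Admissible templates exist: take $W_{[k]}=U$, take all other $W_I$ to be trivial, and let $F(w)=w_{[k]}$.
The \emph{size} of a template is the vector
\[(\ell_k,\ell_{k-1},\ldots,\ell_1),\qquad\text{where}\qquad\ell_s=\prod_{\abs I=s}\abs{W_I}.\]
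Sizes are well-ordered lexicographically, so there is an admissible template $F$ of least size.
Pass to a subsequence on which $T_n=F\circ P_n$ and (\ref{eq:dichotomy}) holds.
We claim that $(P_n)$ is regular.

Suppose that $H_I\neq W_I$ for some $I$.
By Lemma \ref{lem:H}, the maps $P_{n,I}\bmod H_I$ satisfy the hypothesis of Lemma \ref{lem:lift} for the group $W_I/H_I$, with an $\varepsilon$ that does not depend on $n$.
Apply that lemma and lift its coefficients from $W_I/H_I$ to $W_I$.
This gives
\begin{equation}\label{eq:split}
P_{n,I}(x_I)=P'_{n,I}(x_I)+\sum_{j=1}^ra_{n,j}(x_{J_j})\,a'_{n,j}(x_{I\setminus J_j})\,u_j,
\end{equation}
where $u_j\in W_I$, the maps $a_{n,j}$ and $a'_{n,j}$ are integer-valued, and $P'_{n,I}$ is a multilinear map with values in $H_I$.
There are finitely many possibilities for $r$, the $J_j$ and the $u_j$.
After passing to a further subsequence, they do not depend on $n$.

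We now build a new template $F'$.
Let $N$ be the exponent of $W_I$.
Replace $W_I$ by $H_I$, and call the coordinate on this group $h$.
For each $j$, adjoin a direct factor $\Z/N\Z$ with coordinate $y_j$ to $W_{J_j}$, and a direct factor $\Z/N\Z$ with coordinate $z_j$ to $W_{I\setminus J_j}$.
Obtain $F'$ from $F$ by substituting
\[w_I=h+\sum_{j=1}^ry_jz_ju_j.\]
A term $F_\pi$ with $I\notin\pi$ is unchanged.
A term $F_\pi$ with $I\in\pi$ becomes a sum of one multilinear term for $\pi$ and, for each $j$, one multilinear term for the partition obtained by splitting $I$ into $J_j$ and $I\setminus J_j$.
So $F'$ is a template.

Put $P'_{n,I}$ in the coordinate $h$, put $a_{n,j}\bmod N$ and $a'_{n,j}\bmod N$ in the coordinates $y_j$ and $z_j$, and keep the other components of $P_n$.
By (\ref{eq:split}), the resulting system $P_n'$ satisfies $T_n=F'\circ P_n'$, so $F'$ is admissible.
Passing from $F$ to $F'$ decreases $\ell_{\abs I}$ and does not change $\ell_s$ for $s>\abs I$.
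This contradicts the choice of $F$.
\end{proof}

\subsection{Applying Equidistribution}
Write $T_n=F\circ P_n$ as in Lemma \ref{lem:regular}.
We begin with the first statement of Theorem \ref{thm:key}.

Fix $m$, write $V_{m,i}=\Z^{d_i}$, and choose $d\geq1$ at least as large as every $d_i$.
By Lemma \ref{lem:equi}, for all large $n$ every element of $\prod_{I,\tau}W_I$ occurs as a value of the array in that lemma.
Let $\mathbf e_t$ denote the standard basis vectors.
For such $n$ we can therefore choose $x_{i,t}\in V_{n,i}$ so that
\[P_{n,I}\big((x_{i,\tau(i)})_{i\in I}\big)=P_{m,I}\big((\mathbf e_{\tau(i)})_{i\in I}\big)\]
for all $I$ and all $\tau$ with $\tau(i)\leq d_i$ for $i\in I$.
Define $L_i\colon V_{m,i}\to V_{n,i}$ by $L_i(\mathbf e_t)=x_{i,t}$, and put $L=L_1\times\cdots\times L_k$.
By multilinearity, $P_n\circ L=P_m$.
Hence $T_n\circ L=T_m$, as required.

For the second statement, let $U\leq\T$.
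Lemma \ref{lem:equi} with $d=1$ gives
\[\bias(T_n)=\E_x\,e(F(P_n(x)))\to\beta(F).\]
It also shows that $P_n$ maps onto $W$ for all large $n$.
We discard the finitely many other terms.
It remains to compare $\bias(T_n)$ with its limit.
The inequality in the next lemma uses the random translation from Lemma 2.4 of \cite{E2}.
The case of equality is what gives the finiteness in Corollary \ref{cor:main}.

\begin{lemma}\label{lem:strict}
Let $P$ be a system that maps onto $W$, and let $T=F\circ P$.
Then $\bias(T)\geq\beta(F)$.
If equality holds, then $F(w)$ depends only on $w_{\{1\}},\ldots,w_{\{k\}}$.
\end{lemma}
\begin{proof}
For $b\in W$, put $T_b(x)=F(P(x)+b)$.
Expand each $F_\pi$ by multilinearity.
A term in which some block receives its coordinate of $b$ is multilinear in a proper subset of the variables, and the remaining terms add up to $T$.
Proposition \ref{prop:props}.3 therefore gives $\abs{\bias(T_b)}\leq\bias(T)$.
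For each $x$, the element $P(x)+b$ is uniform on $W$ when $b$ is.
Hence
\[\beta(F)=\E_{b\in W}\bias(T_b)\leq\bias(T).\]

Suppose that equality holds.
Then $\bias(T_b)=\bias(T)$ for every $b$.
Fix $I$ with $\abs I\geq2$, and take any $b$ whose coordinates other than $b_I$ are zero.
Then $T_b=T+\psi$, where $\psi$ depends only on the variables outside $I$.
Choose distinct $i,i'\in I$.
Let $Z$ be the set of values of the variables other than $x_i$ for which $x_i\mapsto T(x)$ is zero.
Averaging first over $x_i$ gives
\[\bias(T_b)=\E\,\mathbf 1_Z\,e(\psi)\qquad\text{and}\qquad\bias(T)=\E\,\mathbf 1_Z.\]
These are equal, so $\psi$ vanishes on $Z$.
But $Z$ contains every tuple with $x_{i'}=0$, and $\psi$ does not depend on $x_{i'}$.
So $\psi$ vanishes identically.
Since $P$ maps onto $W$, we get $F(w+b)=F(w)$ for all $w\in W$.
Thus $F$ does not depend on $w_I$.
\end{proof}

If $F$ depends on some $w_I$ with $\abs I\geq2$, then Lemma \ref{lem:strict} gives $\bias(T_n)>\beta(F)$ for all $n$.
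Otherwise, setting all such $w_I$ equal to zero shows that $F(w)=F_{\pi_0}(w_{\{1\}},\ldots,w_{\{k\}})$, where $\pi_0$ is the partition into singletons.
Then
\[T_n(x)=F_{\pi_0}\big(P_{n,\{1\}}(x_1),\ldots,P_{n,\{k\}}(x_k)\big),\]
and each $P_{n,\{i\}}$ is a surjective homomorphism.
So the reduction of every $T_n$ is isomorphic to the reduction of $F_{\pi_0}$.
This completes the proof of Theorem \ref{thm:key}.

\section{Order Type}
As in \cite{E1,B}, we read off the order type from derived sets.
For $X\subseteq[0,1]$, put $X^{(0)}=X$, let $X^{(\alpha+1)}$ be the set of limit points of $X^{(\alpha)}$, and take intersections at limit ordinals.
For $\alpha\geq1$, the set $X^{(\alpha)}$ is unchanged if $X$ is replaced by its closure.
The Cantor--Bendixson rank of $X$ is the ordinal $\alpha$ for which $X^{(\alpha)}$ is finite and nonempty.

Let $X_k$ be the closure of $B_k$.
We use Eberhard's upper bound for the rank, in the following form.

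\begin{proposition}[Theorem 4.2 in \cite{E2}]\label{prop:upper}
The set $X_k^{(\omega^{k-2})}$ is finite.
\end{proposition}

Fix a power $q$ of a prime $p$.
The bias of a $k$-linear form $f$ on $\F_q$-vector spaces is the bias of $\operatorname{Tr}(f)/p$, where $\operatorname{Tr}\colon\F_q\to\F_p$ is the trace.
Let $Y_k\subseteq X_k$ be the closure of the set of these biases.
By Proposition \ref{prop:props}.2, both $X_k$ and $Y_k$ are closed under multiplication, and $0$ is a limit point of each.

\begin{lemma}\label{lem:product}
Let $Y$ be $X_k$ or $Y_k$.
If $x\in Y^{(\alpha)}$ and $x>0$, then $xY^{(\gamma)}\subseteq Y^{(\alpha+\gamma)}$ for every ordinal $\gamma$.
\end{lemma}
\begin{proof}
Multiplication by a positive $y\in Y$ is a homeomorphism of $\R$ that maps $Y$ into $Y$, so it maps $Y^{(\alpha)}$ into $Y^{(\alpha)}$.
Hence $xy\in Y^{(\alpha)}$ for all positive $y\in Y$.
As $Y^{(\alpha)}$ is closed, it follows that $xY\subseteq Y^{(\alpha)}$.
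Now take the $\gamma$th derived set of both sides.
\end{proof}

The following theorem implies Theorem \ref{thm:order}.

\begin{theorem}\label{thm:derived}
Let $\alpha=\omega^{k-2}$.
\begin{enumerate}
\item The set $Y_k^{(\alpha)}$ contains $0$.
\item We have $X_k^{(\alpha)}=Y_k^{(\alpha)}=\{0\}$.
\item Under $>$, both $B_k$ and the set of biases of $k$-linear forms over $\F_q$ have order type $\omega^\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
\leavevmode
\begin{enumerate}
\item We use induction on $k$.
For $k=2$ we have $Y_2=\{1,q^{-1},q^{-2},\ldots\}\cup\{0\}$, and the statement is clear.
Suppose that it holds for $k$.
If $f$ is a $k$-linear form over $\F_q$ and $z$ is a new variable in $\F_q$, then the $(k+1)$-linear form $zf$ satisfies
\begin{equation}\label{eq:shift}
\bias(zf)=\frac1q+\Big(1-\frac1q\Big)\bias(f),
\end{equation}
because a nonzero scalar can be absorbed into one variable of $f$.
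So $Y_{k+1}$ contains an affine copy of $Y_k$ in which $0$ corresponds to $1/q$.
Hence $1/q\in Y_{k+1}^{(\alpha)}$.
Lemma \ref{lem:product} now gives $q^{-n}\in Y_{k+1}^{(\alpha\cdot n)}$ for all $n\geq1$.
The derived sets are closed and decreasing, so $0$ lies in every $Y_{k+1}^{(\alpha\cdot n)}$.
It therefore lies in their intersection, which is the derived set of order $\alpha\cdot\omega=\omega^{k-1}$.

\item If $X_k^{(\alpha)}$ contained some $x>0$, then by Lemma \ref{lem:product} it would contain the infinite set $xX_k$.
This contradicts Proposition \ref{prop:upper}.
Together with the first statement, we get $\{0\}\subseteq Y_k^{(\alpha)}\subseteq X_k^{(\alpha)}\subseteq\{0\}$.

\item A strictly increasing sequence in $X_k$ would give one in $B_k$, by approximating every second term.
So $X_k$ is well-ordered by $>$, by Corollary \ref{cor:main}.
Since $X_k$ is compact, its order isomorphism onto an interval of ordinals $[0,\sigma]$ is a homeomorphism.
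It sends $0$ to $\sigma$.
The $\alpha$th derived set of $[0,\sigma]$ consists of the nonzero ordinals $\omega^\alpha\cdot\gamma\leq\sigma$.
By the second statement this set is $\{\sigma\}$, so $\sigma=\omega^\alpha$.

The set $B_k$ omits $0$ and contains every isolated point of $X_k$.
It thus corresponds to a subset of $[0,\omega^\alpha)$ that contains all successor ordinals in that interval.
Such a subset has order type $\omega^\alpha$.
The same argument applies to $Y_k$.\qedhere
\end{enumerate}
\end{proof}

\section{Attained Limit Points}
Browning's theorem says that every positive limit of commuting probabilities of groups is again one.
For biases, the limits are attained by templates, but not always by multilinear maps.

\begin{proposition}\label{prop:closure}
The closure of $B_k$ is the set of all numbers $\beta(F)$, where $F$ is a template with values in a finite subgroup of $\T$.
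The set $B_k\cup\{0\}$ is closed if and only if $k=2$.
\end{proposition}
\begin{proof}
Every positive element of $X_k$ has the form $\beta(F)$, by Theorems \ref{thm:structure} and \ref{thm:key}.
So does $0$, by taking $F(w)=w_{[k]}$ with $W_{[k]}=\frac12\Z/\Z$.

Conversely, let $F$ be a template.
Choose a system $P$ such that the values of each $P_I$ generate $W_I$.
Let $P_{n,I}$ be the direct sum of $n$ copies of $P_I$.
If $\chi\in\widehat{W_I}$ is nonzero, then $\chi\circ P_I\neq0$, so $\bias(\chi\circ P_{n,I})=\bias(\chi\circ P_I)^n\to0$.
Thus $(P_n)$ is regular, and Lemma \ref{lem:equi} gives $\bias(F\circ P_n)\to\beta(F)$.

The set $B_2\cup\{0\}$ is clearly closed.
Let $k\geq3$.
Equation (\ref{eq:shift}) with $q=3$ shows that $\frac13$ is a limit point of $B_k$.
Suppose that $\bias(\varphi)=\frac13$.
Write $\varphi=\varphi'\oplus\varphi''$, where $\varphi'$ is defined on $2$-groups and $\varphi''$ on groups of odd order.
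Consider the tuples $(x_1,\ldots,x_{k-1})$ for which $x_k\mapsto\varphi''(x)$ is nonzero.
They have $x_1\neq0$ and $x_2\neq0$, so the group of order four that changes the signs of $x_1$ and $x_2$ acts freely on them.
By Proposition \ref{prop:props}.1, we get $\bias(\varphi'')=1-4a/b$ for integers $a$ and $b$ with $b$ odd.

Both $\frac13$ and $1-4a/b$ are $2$-adic units, so their quotient $\bias(\varphi')$ is too.
This quotient lies in $(0,1]$ and its denominator is a power of $2$, so it equals $1$.
Then $1-4a/b=\frac13$, which gives $b=6a$.
This is impossible because $b$ is odd.
\end{proof}

The commuting probability of a finite ring $R$ is the bias of the trilinear map $(x,y,\chi)\mapsto\chi(xy-yx)$ on $R\times R\times\widehat R$.
The first radical of this map is the center of $R$.
So Corollary \ref{cor:main} shows that the index of the center is bounded among all finite rings with a given commuting probability.

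Buckley and MacHale \cite{BM} conjectured that the set of commuting probabilities of finite rings contains none of its limit points.
The conjecture is recorded as open in \cite{M}.
It is false.

\begin{proposition}
The number $\frac14$ is the commuting probability of a finite ring, and it is also a limit point of such probabilities.
\end{proposition}
\begin{proof}
A bilinear map $f\colon A\times A\to C$ of $\F_2$-vector spaces makes $A\oplus C$ into an associative ring, with product $(x,c)(y,c')=(0,f(x,y))$.
Its commuting probability is the average of $2^{-r(\lambda)}$ over the linear functionals $\lambda$ on $C$, where $r(\lambda)$ is the rank of the alternating form $\lambda(f(x,y)-f(y,x))$.

Take $A=\F_2^4$, $C=\F_2^3$ and $f(x,y)=(x_1y_2,\ x_3y_4,\ x_1y_3+x_2y_4)$.
For $\lambda=(a,b,c)\neq0$, the alternating form is nonzero and has Pfaffian $ab+c^2$.
So three of these forms have rank $2$ and four have rank $4$.
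The commuting probability is
\[\frac18\Big(1+\frac34+\frac4{16}\Big)=\frac14.\]
Next take $A=\F_2^{2n}$, $C=\F_2$ and $f(x,y)=\sum_{j=1}^nx_{2j-1}y_{2j}$.
The direct square of the resulting ring has commuting probability $\frac14(1+4^{-n})^2$, which decreases strictly to $\frac14$.
Adjoining an identity over $\F_2$ does not change these probabilities, so the examples may be taken to be unital.
\end{proof}

\end{document}
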